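\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\title{The fractional Makai-Hayman inequality by sliding a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35R11, 46E35}
\keywords{Poincar\'e inequality, fractional Laplacian, inradius, simply connected sets.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bianchi and Brasco: for $1/2<s<1$, the inradius of a planar simply connected set controls from below the first eigenvalue of its fractional Dirichlet-Laplacian of order $s$. Every circle whose radius equals the inradius meets the complement of the set, and it is enough to integrate a one-dimensional inequality over all these circles. No covering, extension operator or capacity is needed. The resulting constant is at least $(s-1/2)/(1-s)$ and is within a factor $7$ of the best one, for every $s$ in this range. The proofs are self-contained.
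\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
To a nonempty open set $\Omega\subset\mathbb{R}^2$ we associate its principal frequency and its {\it inradius}
\[
\lambda_1(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_{L^2(\Omega)}^2}{\|u\|^2_{L^2(\Omega)}},\qquad r_\Omega:=\sup\Big\{\rho>0\,:\,\Omega\mbox{ contains a disk of radius }\rho\Big\}.
\]
A set containing a large disk has a small principal frequency. For {\it simply connected} sets the converse holds as well, since
\begin{equation}
\label{MH}
\lambda_1(\Omega)\ge \frac{C}{r_\Omega^2},
\end{equation}
with $C>0$ independent of $\Omega$. This is the {\it Makai-Hayman inequality}. Makai \cite{Ma} obtained it with $C=1/4$ from an isoperimetric argument, and Hayman \cite{Ha} found it again, with $C=1/900$, by a covering argument. Ancona \cite{An} used conformal mappings to prove a Hardy inequality which gives $C=1/16$. Ba\~nuelos and Carroll \cite{BC} reached $C=0.6197$.

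\subsection{Goal of the paper and main results}
We are concerned with the nonlocal version of \eqref{MH}. For $0<s<1$, let
\[
[u]^2_{W^{s,2}(\mathbb{R}^2)}:=\iint_{\mathbb{R}^2\times\mathbb{R}^2}\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy,
\]
and let $\widetilde W^{s,2}_0(\Omega)$ be the closure of $C^\infty_0(\Omega)$ for the norm $\|u\|_{L^2(\mathbb{R}^2)}+[u]_{W^{s,2}(\mathbb{R}^2)}$. We set
\begin{equation}
\label{lambda}
\lambda_1^s(\Omega):=\inf_{u\in \widetilde W^{s,2}_0(\Omega)\setminus\{0\}}\frac{[u]^2_{W^{s,2}(\mathbb{R}^2)}}{\|u\|^2_{L^2(\Omega)}}.
\end{equation}
By density, the infimum can be restricted to $C^\infty_0(\Omega)$.

Bianchi and Brasco proved in \cite[Theorem 1.1]{BB1} that \eqref{MH} extends to $\lambda_1^s$ for $1/2<s<1$, with an explicit constant of order $s-1/2$ as $s\searrow 1/2$ and of order $1/(1-s)$ as $s\nearrow 1$. Our goal is a much simpler proof of this theorem, including both asymptotics. We state it in terms of
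\[
A_s:=\int_{\mathbb{R}^2}\frac{2-2\cos h_1}{|h|^{2+2s}}\,dh\qquad\mbox{ and }\qquad \zeta(2s):=\sum_{n=1}^\infty\frac{1}{n^{2s}}.
\]

\begin{teo}[Fractional Makai-Hayman inequality]
\label{teo:main}
If $1/2<s<1$, every open simply connected set $\Omega\subset\mathbb{R}^2$ with $r_\Omega<+\infty$ satisfies
\begin{equation}
\label{MHs}
\lambda_1^s(\Omega)\ge\frac{\mathcal{C}_s}{r_\Omega^{2s}},\qquad\mbox{ where }\quad \mathcal{C}_s:=\frac{2^s\,A_s}{1+2\,\zeta(2s)}.
\end{equation}
Throughout this range we have
\begin{equation}
\label{size}
\frac{s-1/2}{1-s}\le \mathcal{C}_s\le 9\,\pi\,\frac{s-1/2}{1-s}.
\end{equation}
\end{teo}

The restriction $s>1/2$ is necessary by \cite[Theorem 1.3]{BB1}, and both asymptotic rates are optimal by \cite[Theorem 1.2]{BB2}. The proof of Theorem \ref{teo:main} suggests test functions which give all these facts at once. As in those papers, the relevant set is the complement of a comb.

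\begin{teo}[Optimality]
\label{teo:optimal}
The open set
\[
\Theta:=\big((0,+\infty)\times\mathbb{R}\big)\setminus\big([1,+\infty)\times 2\pi\mathbb{Z}\big)
\]
is simply connected, has inradius $r_\Theta=\pi$ and satisfies
\[
\lambda_1^s(\Theta)=0,\quad\mbox{ for }0<s\le\frac12,\qquad\qquad \lambda_1^s(\Theta)\le \frac{7\,\mathcal{C}_s}{r_\Theta^{2s}},\quad\mbox{ for }\frac12<s<1.
\]
Moreover, the bounded sets $\Theta_k:=\Theta\cap(-k,k)^2$, with $k\ge 1$, are simply connected, have inradius at most $\pi$, and $\lambda_1^s(\Theta_k)\to\lambda_1^s(\Theta)$ as $k\to\infty$, for every $0<s<1$.
\end{teo}

\subsection{Method of proof}
The proof in \cite{BB1} follows Hayman's scheme. One covers $\Omega$ with disks centered on $\partial\Omega$, with bounded overlap, and fills each disk with concentric circles, on which a one-dimensional Poincar\'e inequality is available. Most of the work lies in comparing the fractional energies on these circles with the planar one. The inner part of each disk requires in addition an extension operator and a fractional Poincar\'e-Wirtinger inequality, with sharp dependence on $s$.

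Here, instead of fixing the center and varying the radius, {\it we fix the radius and let the center range over the whole plane}. The proof rests on two facts:
\begin{itemize}
\item[1.] every circle of radius $r_\Omega$, wherever it is centered, meets $\mathbb{R}^2\setminus\Omega$. Thus the one-dimensional inequality holds on all of them;
\vskip.2cm
\item[2.] once integrated over the center, both sides of this inequality are translation invariant. One is exactly $\|u\|_{L^2(\Omega)}^2$. The other is given by a Fourier multiplier, which is at most $(r_\Omega^2\,|\xi|^2/2)^s$ by Jensen's inequality.
\end{itemize}

The use of circles which meet the complement is Hayman's idea. The one-dimensional estimate in Step 1 of Proposition \ref{prop:circles}, which we prove in full, is the one used in \cite[Appendix A]{BB1}. Averaging over translations to bound an eigenvalue goes back at least to Lieb \cite{Li}. Averages of one-dimensional inequalities over straight lines were used by Davies \cite[Section 1.5]{Da} and, in the fractional case, by Loss and Sloane \cite{LS}. We have not found the combination of points 1 and 2 in the literature, even for \eqref{MH}.

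\begin{oss}[Other proofs]
A second proof of the fractional Makai-Hayman inequality is contained in \cite{BB2}. It follows Taylor \cite{Ta} and combines a tiling by squares, a Maz'ya--type inequality, a lower bound on the fractional capacity in terms of projections and a topological lemma. It also covers multiply connected sets, which we do not consider. For general open sets, capacitary lower bounds can be found in \cite{BT} and \cite{CFXYYZ}. To deduce a bound in terms of $r_\Omega$ from them, one still has to estimate the capacity of the complement. None of these results is used below.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} contains point 1 and the Fourier form of the seminorm. Point 2 is carried out in Section \ref{sec:3}, and Theorem \ref{teo:main} follows in Section \ref{sec:4}. The remaining sections are complements: we prove Theorem \ref{teo:optimal} in Section \ref{sec:5} and return to \eqref{MH} in Section \ref{sec:6}.

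\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
The open disk with center $x$ and radius $r$ is $B_r(x)$. Functions in $C^\infty_0(\Omega)$ are extended by zero to $\mathbb{R}^2$. We write
\[
\omega(\theta):=(\cos\theta,\sin\theta),\qquad \fint_0^{2\pi}:=\frac{1}{2\pi}\int_0^{2\pi},\qquad \widehat u(\xi):=\frac{1}{2\pi}\int_{\mathbb{R}^2}u(x)\,e^{-i\langle x,\xi\rangle}\,dx.
\]
With this normalization, the Fourier transform preserves the $L^2(\mathbb{R}^2)$ norm.

\subsection{Technical tools}
The assumptions on $\Omega$ enter only through the following observation.

\begin{lemma}
\label{lm:circle}
Let $\Omega\subset\mathbb{R}^2$ be open and simply connected, with $r_\Omega<+\infty$. Then every circle of radius $r_\Omega$ meets $\mathbb{R}^2\setminus\Omega$.
\end{lemma}
\begin{proof}
Suppose that $\partial B_r(x)\subset\Omega$. This circle is null-homotopic in $\Omega$, so it has winding number $0$ around each point of $\mathbb{R}^2\setminus\Omega$. It winds once around each point of $B_r(x)$, hence $\overline{B_r(x)}\subset\Omega$. By compactness, a slightly larger disk is still contained in $\Omega$. Therefore $r<r_\Omega$.
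\end{proof}

The next identity is standard, see for example \cite[Proposition 3.4]{DPV}. We include the proof, together with the size of $A_s$.

\begin{lemma}
\label{lm:fourier}
Let $0<s<1$. For every $u\in C^\infty_0(\mathbb{R}^2)$ we have
\begin{equation}
\label{fourier}
[u]^2_{W^{s,2}(\mathbb{R}^2)}=A_s\int_{\mathbb{R}^2}|\xi|^{2s}\,|\widehat u(\xi)|^2\,d\xi.
\end{equation}
Moreover,
\begin{equation}
\label{As}
\frac{\pi}{2\,(1-s)}-\frac{\pi}{32}\le A_s\le \frac{\pi}{2\,(1-s)}+\frac{4\,\pi}{s}.
\end{equation}
\end{lemma}
\begin{proof}
We set $y=x+h$ and apply Plancherel's identity in $x$. This gives
\[
[u]^2_{W^{s,2}(\mathbb{R}^2)}=\int_{\mathbb{R}^2}\left(\int_{\mathbb{R}^2}\frac{2-2\cos\langle h,\xi\rangle}{|h|^{2+2s}}\,dh\right)|\widehat u(\xi)|^2\,d\xi.
\]
By a rotation and a dilation, the inner integral equals $A_s\,|\xi|^{2s}$. To get \eqref{As}, we use $h_1^2-h_1^4/12\le 2-2\cos h_1\le h_1^2$ for $|h|<1$ and $0\le 2-2\cos h_1\le 4$ for $|h|\ge 1$, together with
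\[
\int_{|h|<1}\frac{h_1^2\,dh}{|h|^{2+2s}}=\frac{\pi}{2\,(1-s)},\qquad \int_{|h|<1}\frac{h_1^4\,dh}{12\,|h|^{2+2s}}=\frac{\pi}{32\,(2-s)},\qquad \int_{|h|\ge 1}\frac{4\,dh}{|h|^{2+2s}}=\frac{4\,\pi}{s}.\qedhere
\]
\end{proof}

\section{An averaged Poincar\'e inequality}
\label{sec:3}

\begin{prop}[Poincar\'e by sliding a circle]
\label{prop:circles}
Let $1/2<s<1$ and $r>0$. If $u\in C^\infty_0(\mathbb{R}^2)$ has a zero on every circle of radius $r$, then
\begin{equation}
\label{poincare}
\int_{\mathbb{R}^2}|u|^2\,dx\le \big(1+2\,\zeta(2s)\big)\left(\frac{r^2}{2}\right)^s\int_{\mathbb{R}^2}|\xi|^{2s}\,|\widehat u(\xi)|^2\,d\xi.
\end{equation}
\end{prop}
\begin{proof}
We estimate $u$ on one circle, integrate over the center and bound the resulting multiplier.
\vskip.2cm\noindent
{\bf Step 1: one circle.} Fix $x\in\mathbb{R}^2$. The smooth periodic function $\theta\mapsto u(x+r\,\omega(\theta))$ is the sum of its absolutely convergent Fourier series, whose coefficients are
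\[
a_n(x):=\fint_0^{2\pi}u(x+r\,\omega(\theta))\,e^{-in\theta}\,d\theta,\qquad n\in\mathbb{Z}.
\]
By assumption, $\sum_n a_n(x)\,e^{in\theta}=0$ for some $\theta$. Hence, by the Cauchy-Schwarz inequality,
\[
|a_0(x)|^2\le\Big(\sum_{n\ne0}|a_n(x)|\Big)^2\le 2\,\zeta(2s)\sum_{n\ne 0}|n|^{2s}\,|a_n(x)|^2,
\]
where $\zeta(2s)$ is finite because $s>1/2$. Parseval's identity then yields
\begin{equation}
\label{one}
\fint_0^{2\pi}|u(x+r\,\omega(\theta))|^2\,d\theta=\sum_{n\in\mathbb{Z}}|a_n(x)|^2\le\big(1+2\,\zeta(2s)\big)\sum_{n\in\mathbb{Z}}|n|^{2s}\,|a_n(x)|^2.
\end{equation}
{\bf Step 2: all the circles.} Each $a_n$ belongs to $C^\infty_0(\mathbb{R}^2)$ and, by Fubini's Theorem,
\[
\widehat{a_n}(\xi)=m_n(\xi)\,\widehat u(\xi),\qquad\mbox{ where }\quad m_n(\xi):=\fint_0^{2\pi}e^{ir\langle \xi,\omega(\theta)\rangle}\,e^{-in\theta}\,d\theta.
\]
We integrate \eqref{one} over $x\in\mathbb{R}^2$. All terms are nonnegative, so sums and integrals can be exchanged. Translation invariance on the left and Plancherel's identity on the right give
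\begin{equation}
\label{all}
\int_{\mathbb{R}^2}|u|^2\,dx\le\big(1+2\,\zeta(2s)\big)\int_{\mathbb{R}^2}\Big(\sum_{n\in\mathbb{Z}}|n|^{2s}\,|m_n(\xi)|^2\Big)\,|\widehat u(\xi)|^2\,d\xi.
\end{equation}
{\bf Step 3: the multiplier.} For fixed $\xi$, the numbers $m_n(\xi)$ are the Fourier coefficients of $g(\theta)=e^{ir\langle\xi,\omega(\theta)\rangle}$. Parseval's identity for $g$ and for $g'$ reads
\begin{equation}
\label{moments}
\sum_{n\in\mathbb{Z}}|m_n(\xi)|^2=1,\qquad \sum_{n\in\mathbb{Z}}n^2\,|m_n(\xi)|^2=r^2\fint_0^{2\pi}\langle\xi,\omega'(\theta)\rangle^2\,d\theta=\frac{r^2\,|\xi|^2}{2}.
\end{equation}
Since $t\mapsto t^s$ is concave, Jensen's inequality gives
\[
\sum_{n\in\mathbb{Z}}|n|^{2s}\,|m_n(\xi)|^2\le\left(\frac{r^2\,|\xi|^2}{2}\right)^s.
\]
Inserting this in \eqref{all} proves \eqref{poincare}.
\end{proof}

\begin{oss}
In terms of Bessel functions we have $|m_n(\xi)|=|J_n(r\,|\xi|)|$, and the identities \eqref{moments} are classical summation formulas for the $J_n$.
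\end{oss}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:4}

Let $u\in C^\infty_0(\Omega)$. By Lemma \ref{lm:circle}, it has a zero on every circle of radius $r_\Omega$. Proposition \ref{prop:circles} and \eqref{fourier} thus give
\[
\|u\|_{L^2(\Omega)}^2\le\frac{1+2\,\zeta(2s)}{2^s\,A_s}\,r_\Omega^{2s}\,[u]^2_{W^{s,2}(\mathbb{R}^2)},
\]
which is \eqref{MHs}.

It remains to check \eqref{size}. Comparing the series $\zeta(2s)$ with $\int_1^\infty t^{-2s}\,dt=1/(2s-1)$, we find
\[
\frac{2}{2s-1}\le 1+2\,\zeta(2s)\le 3+\frac{2}{2s-1}=\frac{6s-1}{2s-1}\le\frac{5s}{2s-1}.
\]
For $1/2<s<1$, estimate \eqref{As} gives $5/4\le (1-s)\,A_s\le 9\pi/2$, and we have $2s\le 2^s\le 2$. Therefore
\[
2s\cdot\frac{5}{4\,(1-s)}\cdot\frac{2s-1}{5s}\le\mathcal{C}_s\le 2\cdot\frac{9\,\pi}{2\,(1-s)}\cdot\frac{2s-1}{2},
\]
which is \eqref{size}.\qed

\section{Proof of Theorem \ref{teo:optimal}}
\label{sec:5}

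Let $0<s<1$. We will test \eqref{lambda} with a slowly varying cut-off times a trigonometric polynomial, modeled on the equality case of the Cauchy-Schwarz inequality in Section \ref{sec:3}.
\vskip.2cm\noindent
{\bf Step 1: geometry.} Every nonempty horizontal section of $\Theta$ or $\Theta_k$ is an interval containing $1/2$. Thus these sets deformation retract onto a vertical line or segment, and are simply connected.

The set $\Theta$ contains a half-strip of width $2\pi$, so $r_\Theta\ge\pi$. On the other hand, a disk of radius $\rho>\pi$ contained in $\{x_1>0\}$ has its center in $\{x_1>1\}$, so its vertical diameter meets $[1,+\infty)\times2\pi\mathbb{Z}$. Hence $r_{\Theta_k}\le r_\Theta=\pi$. Finally, the sets $\Theta_k$ increase and each function in $C^\infty_0(\Theta)$ is supported in one of them, which gives $\lambda_1^s(\Theta_k)\to\lambda_1^s(\Theta)$.
\vskip.2cm\noindent
{\bf Step 2: admissible functions.} We claim that a real function $u\in C^\infty_0(\mathbb{R}^2)$ which vanishes outside $\Theta$ belongs to $\widetilde W^{s,2}_0(\Theta)$. Take $\chi\in C^\infty(\mathbb{R})$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $\delta>0$, the function $u\,\chi(u/\delta)$ is supported in the compact set $\{|u|\ge\delta\}\subset\Theta$. Its gradient is
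\[
\Big(\chi(u/\delta)+(u/\delta)\,\chi'(u/\delta)\Big)\,\nabla u.
\]
The factor in parentheses is uniformly bounded and tends to $1$ on $\{u\ne0\}$ as $\delta\to0$, while $\nabla u=0$ almost everywhere on $\{u=0\}$. By dominated convergence, $u\,\chi(u/\delta)\to u$ in $W^{1,2}(\mathbb{R}^2)$. The claim follows from \eqref{fourier} and the inequality $|\xi|^{2s}\le1+|\xi|^2$.
\vskip.2cm\noindent
{\bf Step 3: test functions.} For an integer $M\ge 1$, we set
\[
Z_M:=2\sum_{n=1}^M\frac{1}{n^{2s}},\qquad b_0:=1,\qquad b_n:=-\frac{1}{Z_M\,|n|^{2s}},\quad\mbox{ for }0<|n|\le M.
\]
Then $f(t):=\sum_{|n|\le M}b_n\,e^{int}$ is real and vanishes on $2\pi\mathbb{Z}$. We fix a real function $\eta\in C^\infty_0(\{x_1>0\})$ with unit $L^2$ norm. By Step 2,
\[
u_\varepsilon(x):=\varepsilon\,\eta(\varepsilon x)\,f(x_2)\in\widetilde W^{s,2}_0(\Theta),\qquad\mbox{ for }0<\varepsilon<1.
\]
With $\mathbf{e}_2=(0,1)$, we have $\widehat{u_\varepsilon}(\xi)=\varepsilon^{-1}\sum_{|n|\le M} b_n\,\widehat\eta\big((\xi-n\,\mathbf{e}_2)/\varepsilon\big)$. We expand the square and substitute $\xi=n\,\mathbf{e}_2+\varepsilon\, y$. For $\sigma\in\{0,s\}$, this gives
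\[
\int_{\mathbb{R}^2}|\xi|^{2\sigma}\,|\widehat{u_\varepsilon}|^2\,d\xi=\sum_{|n|,|j|\le M}b_n\,b_j\int_{\mathbb{R}^2}|n\,\mathbf{e}_2+\varepsilon\, y|^{2\sigma}\,\widehat\eta(y)\,\overline{\widehat\eta\Big(y+\frac{n-j}{\varepsilon}\,\mathbf{e}_2\Big)}\,dy.
\]
Since $\widehat\eta$ is a Schwartz function, dominated convergence applies as $\varepsilon\to0$, and the terms with $n\ne j$ tend to $0$. By \eqref{fourier}, we obtain
\[
\lim_{\varepsilon\to0}\|u_\varepsilon\|^2_{L^2(\Theta)}=\sum_{|n|\le M}b_n^2\ge1,\qquad \lim_{\varepsilon\to0}\,[u_\varepsilon]^2_{W^{s,2}(\mathbb{R}^2)}=A_s\sum_{|n|\le M}|n|^{2s}\,b_n^2=\frac{A_s}{Z_M}.
\]
Thus $\lambda_1^s(\Theta)\le A_s/Z_M$ for every $M$, and we can let $M\to\infty$.
\vskip.2cm\noindent
{\bf Case $0<s\le 1/2$.} Here $Z_M\to+\infty$, so $\lambda_1^s(\Theta)=0$.
\vskip.2cm\noindent
{\bf Case $1/2<s<1$.} Here $Z_M\to2\,\zeta(2s)\ge2\,\zeta(2)=\pi^2/3$, so
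\[
r_\Theta^{2s}\,\lambda_1^s(\Theta)\le\frac{\pi^{2s}A_s}{2\,\zeta(2s)}=\left(\frac{\pi^2}{2}\right)^s\left(1+\frac{1}{2\,\zeta(2s)}\right)\mathcal{C}_s\le\frac{\pi^2+3}{2}\,\mathcal{C}_s<7\,\mathcal{C}_s,
\]
as required.\qed

\section{Some consequences}
\label{sec:6}

Letting $s\nearrow1$ in \eqref{poincare}, we recover \eqref{MH} with $C=6/(3+\pi^2)>0.46$. In the local case it is even simpler to slide the circle directly. The constant obtained in this way is twice Makai's, though still below that of \cite{BC}.

\begin{coro}[Makai-Hayman inequality]
Every open simply connected set $\Omega\subset\mathbb{R}^2$ with $r_\Omega<+\infty$ satisfies
\[
\lambda_1(\Omega)\ge\frac{1}{2\,r_\Omega^2}.
\]
\end{coro}
\begin{proof}
Let $u\in C^\infty_0(\Omega)$ and $x\in\mathbb{R}^2$. By Lemma \ref{lm:circle}, the function $\theta\mapsto u(x+r_\Omega\,\omega(\theta))$ vanishes at both ends of some interval of length $2\pi$. The first Dirichlet eigenvalue of this interval is $1/4$, so by periodicity
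\[
\fint_0^{2\pi}|u(x+r_\Omega\,\omega(\theta))|^2\,d\theta\le4\,r_\Omega^2\fint_0^{2\pi}\big|\langle\nabla u(x+r_\Omega\,\omega(\theta)),\omega'(\theta)\rangle\big|^2\,d\theta.
\]
Integration over $x\in\mathbb{R}^2$ gives
\[
\int_\Omega|u|^2\,dx\le4\,r_\Omega^2\int_\Omega\fint_0^{2\pi}\big|\langle\nabla u(x),\omega'(\theta)\rangle\big|^2\,d\theta\,dx=2\,r_\Omega^2\int_\Omega|\nabla u|^2\,dx.\qedhere
\]
\end{proof}

\begin{oss}
In \cite[Section 6]{BB1}, two Cheeger--type inequalities and a lower bound on $\lambda_1^s(\Omega)$ in terms of $\lambda_1(\Omega)$ are deduced from the fractional Makai-Hayman inequality by comparison with an inscribed disk. They therefore hold with the constant $\mathcal{C}_s$ of \eqref{MHs}.
\end{oss}

\end{document}
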